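\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cF}{\mathcal F}\newcommand{\cX}{\mathcal X}\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}\newcommand{\Qc}{\QQ^{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Heun equations of geometric origin:\\ finiteness of the parametric families}
\author{Claude}
\date{Autonomous unpublished manuscript}
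\maketitle

\begin{abstract}
An irreducible hypergeometric equation comes from algebraic geometry exactly when its exponents are rational. For Heun's equation, the fourth singular point $t$ and the accessory parameter are constrained as well. We prove that, apart from the known monodromies of algebraic Painlev\'e VI solutions, the irreducible monodromy representations of Heun equations of geometric origin lie in finitely many parametric families. In each family $t$ is a fixed algebraic number, the exponents run through a rational affine subspace, and every irreducible member with rational exponents is of geometric origin. No bound is assumed on the exponents or on the field of traces. For Lam\'e equations with infinite monodromy, only finitely many representations remain once the quadratic and cubic hypergeometric pull-backs are removed.
\end{abstract}

\section{Introduction}

Euler's integral exhibits the Gauss function ${}_2\mathrm F_1(a,b;c\,|\,z)$ with rational parameters as a period of a family of curves. A Heun function $\mathrm{Hn}(t,q\,|\,a,b;c,d\,|\,x)$ is a period only in special cases. The simplest come from reduction formulas such as
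\begin{equation}\label{quad}
\mathrm{Hn}(-1,0\,|\,2a,2b;\,2c-1,a+b-c+1\,|\,x)={}_2\mathrm F_1(a,b;c\,|\,x^2).
\end{equation}
An irreducible Fuchsian equation is \emph{of geometric origin}, or \emph{geometric}, if over a Zariski open set its local system is a direct summand of $R^i\pi_*\CC$ for a smooth projective family $\pi$.

Extending work of Maier \cite{Ma}, Vidunas and Filipuk \cite{VF} listed the 61 reductions of Heun to hypergeometric equations that have a free parameter, leaving aside cyclic and dihedral monodromy. We use their labels P1--P61, so that \eqref{quad} is P1. In each entry $t$ is constant and the exponents are affine functions of the parameters. The hyperbolic reductions without parameters were listed in \cite{HV}.

Pull-backs do not account for all geometric equations. Others arise from Shimura curves \cite{Kr}, from Teichm\"uller curves \cite{BM} and from middle convolution \cite{DR}, and some of their solutions cannot be expressed through hypergeometric functions of any order \cite{FLQ}. Behind all these lists stands a question that is posed explicitly by Movasati and Reiter \cite{MR}:
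\begin{quote}
For which exponents, and which values of $t$ and $q$, is Heun's equation of geometric origin?
\end{quote}

Answers are known for particular local monodromies. If all four are unipotent, Lam \cite{La} proved Kontsevich's conjecture that only finitely many $t$ occur. They are the values found by Beauville \cite{Be}; see also \cite{BL}. If three are unipotent and the fourth is the negative of a unipotent matrix, Lam and Litt \cite{LL} determined all geometric local systems. There are infinitely many for every $t$, and all have finite braid orbits. In both cases the Galois conjugates of the monodromy all have the same Hodge-theoretic type, which fails for general exponents.

This article treats all exponents at once. Finite braid orbits correspond to algebraic solutions of the sixth Painlev\'e equation and were classified by Lisovyy and Tykhyy \cite{LT}. We prove that all other irreducible geometric monodromies fit into a finite table of the same shape as the one in \cite{VF}, whatever construction produces them. In particular, they occur for only finitely many $t$. The proof does not compute the table, although for Lam\'e equations we do determine its parametric entries. The Bombieri--Dwork conjecture would extend the results to globally nilpotent equations; we neither use nor prove it.

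The proof runs as follows. Each Galois conjugate of a geometric monodromy is of one of two kinds. Either its traces on simple closed curves lie in $[-2,2]$, or it is the holonomy of a hyperbolic metric with four cone points. The central step shows that if some conjugate is not of the first kind, then at least a fixed proportion of them are not. This keeps $t$ away from $0,1,\infty$, and it bounds the degree of the trace field over a cyclotomic field. The families are then constructed from relations among roots of unity.

Several ingredients have earlier sources. The division into two kinds is a case of results of Deroin and Tholozan \cite{DT}. Our lower bound for the proportion is analogous to Breuillard's height gap \cite{Br}, which underlies the finiteness results for semi-arithmetic Fuchsian groups in \cite{BCDT}. That gap concerns non-unitary conjugates, so it does not separate our two kinds. The combination of Loxton's theorem with torsion points on tori is due to Dvornicich and Zannier \cite{DZ}.

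Section 2 states the results. Section 3 describes the two kinds of conjugates, and Section 4 examines them for small $t$. Section 5 contains the arithmetic argument. Section 6 treats Lam\'e equations. The appendix recalls a standard criterion for geometric origin.

We write Heun's equation as
\begin{equation}\label{heun}
y''+\Big(\frac cx+\frac d{x-1}+\frac{a+b-c-d+1}{x-t}\Big)y'+\frac{abx-q}{x(x-1)(x-t)}\,y=0 .
\end{equation}
In Lam\'e's equation the exponent differences at $0,1,t$ equal $1/2$. The main theorem concerns monodromy, so it also covers equations with any number of additional apparent singularities.

\section{Classification by monodromy}

In this section we fix the notation, state the results, and list the arithmetic theorems to be used.

\subsection{Monodromy data}

Let $X_t$ be the complement in $\PP^1$ of the points $(x_1,x_2,x_3,x_4)=(0,t,1,\infty)$. An affine map permuting the finite singular points brings $t$ into the convex set
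\[
\cF=\{t:\ 0<|t|\le|1-t|\le1\}.
\]
Choose standard positively oriented loops $\gamma_i$ around $x_i$, depending continuously on $t\in\cF$, with $\gamma_1\gamma_2\gamma_3\gamma_4=1$. For small $t$ we base them at $1/2$, with $\gamma_1,\gamma_2$ inside the circle $|x|=1/2$ and $\gamma_3,\gamma_4$ outside it.

After multiplying the solutions by a radical function, the monodromy matrices $M_i$ along $\gamma_i$ lie in $\SL_2$. They are determined up to conjugation and an even number of \emph{sign changes}. Put
\[
p_i=\tr M_i,\qquad u=\tr M_1M_2,\qquad v=\tr M_2M_3,\qquad w=\tr M_1M_3 .
\]
We call $p_1,\dots,p_4$ the \emph{local traces} and $\chi=(p_1,\dots,p_4,u,v,w)$ the \emph{character}. Every trace is an integer polynomial in these coordinates, and an irreducible representation is determined by its character \cite{Go}. The characters form the hypersurface $\cX\subset\CC^7$ given by
\begin{equation}\label{fricke}
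u^2+v^2+w^2+uvw=Au+Bv+Cw+D,
\end{equation}
where
\[
A=p_1p_2+p_3p_4,\quad B=p_2p_3+p_1p_4,\quad C=p_1p_3+p_2p_4,\quad D=4-\textstyle\sum p_i^2-\prod p_i .
\]

A \emph{simple trace} is the trace along a simple closed curve. The involution $u\mapsto A-vw-u$ and its two analogues preserve \eqref{fricke}, and their compositions turn $(u,v,w)$ into other triples of simple traces. The even compositions give the action of the pure braid group. We call $\chi$ \emph{bounded} if all its simple traces lie in $[-2,2]$, and \emph{unbounded} otherwise. The bounded characters form a closed set.

The \emph{Cayley case} is $A=B=C=0$, $D=4$. If no $p_i$ vanishes, the first three equations give $p_1^2=\dots=p_4^2$ and $\prod p_i=-p_1^4$. Otherwise they force three of the $p_i$ to vanish. So in the Cayley case
\begin{equation}\label{cayley}
\text{all }p_i=0,\qquad\text{or}\qquad\text{all }p_i=\pm2\ \text{ and }\ \textstyle\prod p_i=-16 .
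\end{equation}
By \cite[Theorem 1]{LT}, the finite braid orbits outside the Cayley case consist, up to symmetries, of 45 exceptional orbits and four explicit families of orbits with at most four points. For given local traces outside the Cayley case, the number of characters in this list is bounded by an absolute constant. We use the list only in Corollary \ref{cor}.

\subsection{The parametric families}

\begin{theorem}\label{main}
There are finitely many pairs $(t_k,Z_k)$, each consisting of an algebraic number $t_k\in\cF$ and a closed subvariety $Z_k\subset\cX$, with the following properties.
\begin{itemize}
\item[(i)] If an irreducible character $\chi$ is geometric on $X_t$, with $t\in\cF$, then either its braid orbit is finite, or $t=t_k$ and $\chi\in Z_k$ for some $k$.
\item[(ii)] The local traces define a finite morphism $Z_k\to\CC^4$. Its image is
\[
\{(2\cos\pi\theta_1,\dots,2\cos\pi\theta_4):\ \theta\in L_k\}
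\]
for an affine subspace $L_k\subset\CC^4$ defined over $\QQ$.
\item[(iii)] Every irreducible $\chi\in Z_k$ whose local eigenvalues are roots of unity is geometric on $X_{t_k}$.
\end{itemize}
\end{theorem}

The number of free parameters is $\dim L_k$. Sporadic equations are the families of dimension zero.

\begin{corollary}\label{cor}
There are a finite set $T\subset\overline\QQ$ and a constant $N$ with the following properties.
\begin{itemize}
\item[(a)] If $t\notin T$, every irreducible geometric character on $X_t$ is in the Lisovyy--Tykhyy list.
\item[(b)] For any $a,b,c,d$, at most $N$ pairs $(t,q)$ make \eqref{heun} an irreducible geometric equation with infinite braid orbit.
\item[(c)] For any $t$, and any local traces other than \eqref{cayley}, at most $N$ irreducible characters are geometric on $X_t$.
\item[(d)] The traces of any irreducible geometric character on any $X_t$ lie in an extension of degree at most $N$ of a cyclotomic field.
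\end{itemize}
\end{corollary}

Lam and Litt \cite{LL} showed that a curve can carry infinitely many geometric local systems with fixed local monodromy. By (c), for irreducible rank two systems with four singular points this happens only in the Cayley case, which contains their example.

For Lam\'e equations we can be more precise. Let $j(t)=256(t^2-t+1)^3/\big(t^2(t-1)^2\big)$.

\begin{theorem}\label{lame}
Consider the pairs $(t,\chi)$ with $t\in\cF$, where $\chi$ is irreducible and geometric on $X_t$, has infinite monodromy group, and has $p_1=p_2=p_3=0$. Only finitely many of them have $j(t)\notin\{0,1728\}$. If $j(t)=1728$ or $j(t)=0$, the projective monodromy is pulled back from a hypergeometric one by the covering of {\rm P1} or {\rm P51}, respectively.
\end{theorem}

\subsection{Arithmetic tools}

A \emph{torsion coset} in $\Gm^n$ is a translate of a subtorus by a point of finite order. Heights are absolute logarithmic Weil heights. For $Y\subset\Gm^n$, let $Y_c$ be the set of points of $Y$ whose coordinates have modulus one.

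\begin{itemize}
\item[(Z)] (Zhang \cite{Zh}.) A closed subvariety $V\subset\Gm^n$ over $\overline\QQ$ contains finitely many torsion cosets which together contain all its algebraic points of sufficiently small height. In particular, the Zariski closure of a set of torsion points is a finite union of torsion cosets (Laurent \cite{Lau}).
\item[(B)] (Bilu \cite{Bi}.) The Galois orbits of distinct non-zero algebraic numbers whose heights tend to zero become equidistributed on the unit circle.
\item[(L)] (Loxton \cite{Lo}.) A cyclotomic integer whose conjugates have modulus at most $K$ is a sum of at most $n(K)$ roots of unity, where $n(K)$ depends only on $K$.
\item[(W)] Let $Y$ be the union of the Galois conjugates of a torsion coset. Let $s_n\in Y$ be torsion points such that each proper closed subset of $Y$ defined over $\QQ$ contains $s_n$ for only finitely many $n$. Then every point of $Y_c$ is a limit of conjugates of the $s_n$.
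\end{itemize}
Statement (W) follows from Weyl's criterion. Indeed, the average of the conjugates of a root of unity over a fixed cyclotomic field tends to zero as its order grows.

\section{Heun equations and hyperbolic metrics}

\subsection{Hodge characters}

We say that $\chi$ is \emph{Hodge at $t$} if it is the character of a representation into $\mathrm{SU}(2)$, or of a representation into $\SL_2(\RR)$ admitting an equivariant holomorphic map $f$ from the universal cover of $X_t$ to the upper half-plane $\HH$. If $f$ is constant, the representation is unitary. We call $\chi$ \emph{integral} if its coordinates are algebraic integers.

\begin{lemma}\label{crit}
An irreducible character is geometric on $X_t$ if and only if it is integral and all its Galois conjugates are Hodge at $t$.
\end{lemma}

The proof is recalled in the appendix. Here and below, the Galois group acts on $\chi$ only, and $t$ stays fixed.

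The \emph{area} of $f$ is the area of $X_t$ in the metric pulled back from $\HH$.

\begin{lemma}\label{compact}
Let $t_n\to t$ in $\cF$, and let $\chi_n$ be Hodge at $t_n$. Then a subsequence of the $\chi_n$ converges to a character that is Hodge at $t$. If the $\chi_n$ have equivariant maps $f_n$, these can be normalized to converge along a subsequence, and their areas then converge to the area of the limit.
\end{lemma}

\begin{proof}
The unitary characters form a compact set. For the others, normalize $f_n$ to take the value $i$ at the base point. By Schwarz's lemma each $M_k$ moves $i$ a bounded distance, so the matrices stay bounded. Montel's theorem gives an equivariant limit map. Schwarz's lemma on a punctured disc bounds the area within distance $r$ of a puncture by $O(1/\log(1/r))$, so no area is lost.
\end{proof}

\subsection{Two kinds of Hodge characters}

Let $f$ be a non-constant equivariant map for any punctured sphere. By Schwarz's lemma, no local monodromy is hyperbolic. In a local coordinate $x$ at a puncture, after an isometry of the target, we have
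\begin{equation}\label{local}
f=x^\theta h(x)\ \text{ in the disc model},\qquad\text{or}\qquad f=\frac{\log x}{2\pi i}+h(x)\ \text{ in }\HH .
\end{equation}
Here $h$ is holomorphic. In the first case $\theta>0$ and $h(0)\ne0$, and in the second we put $\theta=0$. To see this, apply the removable singularity theorem to $x^{-\alpha}f$ if the monodromy is a rotation by $2\pi\alpha$ with $0\le\alpha<1$, and to $e^{2\pi if}$ if it is a translation by $\pm1$.

There are finitely many critical points, and the first form holds there with an integer $\theta\ge2$. By the Gauss--Bonnet formula,
\begin{equation}\label{area}
\mathrm{area}(f)=2\pi\Big(\sum(1-\theta)-2\Big),
\end{equation}
where the sum is over the punctures and the critical points.

The representation is irreducible. If it fixed a point of $\HH$, then $|f|$ in the disc model would be a bounded subharmonic function on the punctured sphere. If it fixed the boundary point $\infty$, its generators would be translations, and $\operatorname{Im}f$ would be a positive harmonic function there. In either case $f$ would be constant.

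Now consider $X_t$. Let $\alpha_i\in[0,1)$ be the fractional part of $\theta$ at $x_i$. By \eqref{area}, the area is $2\pi(2-m-\sum\alpha_i)$, where $m$ is the sum of the integer parts of $\theta$ at the punctures and of the numbers $\theta-1$ at the critical points. Hence $m\in\{0,1\}$.

The universal cover $\widetilde G$ of $\PSL_2(\RR)$ acts on the universal cover $\RR$ of the circle $\partial\HH=\RR/\ZZ$. Let $g_i\in\widetilde G$ be the lift of $\pm M_i$ with translation number $\alpha_i$. Then, for all $\xi\in\RR$,
\begin{equation}\label{euler}
\xi\le g_i(\xi)<\xi+1,\qquad g_1g_2g_3g_4(\xi)=\xi+2-m .
\end{equation}
The inequalities follow from \eqref{local}. For the equality, remove the critical points. The direction of $f_*(\partial/\partial x)$ defines an equivariant map to the unit tangent bundle $\PSL_2(\RR)$ of $\HH$. Lifting this map to $\widetilde G$ lifts the monodromy. By \eqref{local}, the lifted local monodromy has translation number $\theta-1$ at a finite point and $\theta+1$ at infinity. The product of these lifts is the identity, which gives \eqref{euler}.

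If $m=0$, we call $f$ and $\chi$ \emph{uniformizing at $t$, with angles $\alpha=(\alpha_1,\dots,\alpha_4)$}. In this case $f$ develops a hyperbolic metric with cone angles $2\pi\alpha_i$, and $\sum\alpha_i<2$.

\begin{lemma}[cf.\ \cite{DT}]\label{two}
An unbounded Hodge character is uniformizing.
\end{lemma}

\begin{proof}
Unitary characters are bounded, so it suffices to show that $\chi$ is bounded when $m=1$. Braid moves preserve \eqref{euler}, and they carry any non-peripheral simple closed curve to $\gamma_1\gamma_2$. Suppose that $M_1M_2$ is hyperbolic. Then $g_1g_2(\xi)=\xi+k$ for some $\xi$ and some integer $k$, and so $g_3g_4(\xi)=\xi+1-k$. Both displacements are non-negative, so one of them is zero, say the first. Then $g_1$ and $g_2$ both fix $\xi$. Thus $M_1,M_2$ are unipotent up to sign and share an eigenvector, and their product is not hyperbolic. This is a contradiction.
\end{proof}

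For a uniformizing character, the images of the $g_i$ in $\SL_2(\RR)$ have product $1$. They differ from the $M_i$ by an even number of sign changes, and we call them \emph{normalized}. They have traces $2\cos\pi\alpha_i$ and non-positive lower left entries.

\begin{lemma}\label{props}
Uniformizing characters have the following properties.
\begin{itemize}
\item[(a)] The map $f$ is determined by $t$ and $\alpha$, up to an isometry of $\HH$. For given $t$ and local traces there are at most $128$ uniformizing characters.
\item[(b)] The Cayley case does not occur.
\item[(c)] If $\chi$ is uniformizing both at $t$ and at $t'$, then the angles and the normalized character are the same at both points.
\item[(d)] If $u^2=4$, then one of $\alpha_1+\alpha_2$ and $\alpha_3+\alpha_4$ exceeds $1$. If moreover $\chi$ is integral, all its conjugates are unbounded.
\end{itemize}
\end{lemma}

\begin{proof}
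(a) Let $e^{2\phi}$ be the ratio of two metrics with the same angles. By \eqref{local}, $\phi$ is bounded. Both curvatures equal $-1$, so $\phi$ is strictly subharmonic where it is positive. Hence the bounded subharmonic function $\max(\phi,0)$ is constant, and therefore zero. By symmetry $\phi=0$. The local traces leave at most $2^4$ choices of $\alpha$, and there are $2^3$ choices of signs.

(b) The first case of \eqref{cayley} would give $\sum\alpha_i=2$. The second would give $\alpha=0$, and then $\prod p_i=16$.

(c) The two real representations are conjugate in $\mathrm{GL}_2(\RR)$. Conjugation by a matrix of negative determinant reverses the direction of parabolic elements, which \eqref{local} forbids, and it replaces each non-zero $\alpha_i$ by $1-\alpha_i$. This is incompatible with $\sum\alpha_i<2$ holding at both points. So the representations are conjugate in $\SL_2(\RR)$.

(d) We may use normalized matrices. The matrix $H=M_1M_2$ has a real eigenvector, so $g_1g_2(\xi)=\xi+k$ and $g_3g_4(\xi)=\xi+2-k$ for some $\xi$ and some integer $k$. Both displacements are less than $2$, so $k=1$. After conjugation in $\SL_2(\RR)$ we therefore have $H=-\big(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\big)$. Let $c_i\le0$ be the lower left entry of $M_i$. Taking traces in $M_1=HM_2^{-1}$ and $M_4^{-1}=HM_3$ gives
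\[
p_1+p_2=hc_2,\qquad p_3+p_4=-hc_3 .
\]
If $h=0$, then $\sum\alpha_i=2$. If $c_2=0$, then $p_2=2$ and $p_1=-2$. Both are impossible, and likewise $c_3\ne0$. Thus $(p_1+p_2)(p_3+p_4)=-h^2c_2c_3<0$, which gives the first claim.

The simple traces $\tr(M_2H^nM_3H^{-n})$, $n\in\ZZ$, form a quadratic polynomial in $n$ with leading coefficient $-h^2c_2c_3\ne0$. This polynomial stays non-constant under Galois conjugation, which gives the second claim.
\end{proof}

\subsection{Dependence on the parameter $t$}

A uniformizing map is a ratio of two solutions of Heun's equation in normal form,
\begin{equation}\label{normal}
y''+Qy=0,\qquad Q=\sum_{i=1}^3\frac{\kappa_i}{(x-x_i)^2}+\frac{(\kappa_4-\kappa_1-\kappa_2-\kappa_3)x-E}{x(x-t)(x-1)},\qquad \kappa_i=\frac{1-\alpha_i^2}4 .
\end{equation}
Here $2Q$ is the Schwarzian derivative of $f$. The monodromy matrices of \eqref{normal} are the negatives of the normalized ones.

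For $0<\varepsilon<1/2$, let $\cA_\varepsilon$ be the set of $\alpha\in[0,1)^4$ with $\sum\alpha_i<2$ such that the sum of the $\alpha_i$ over each subset of indices is either an integer or at distance at least $\varepsilon$ from $\ZZ$. This set is compact. A uniformizing map with angles in $\cA_\varepsilon$ has area at least $2\pi\varepsilon$.

The next lemma is a uniform version of the local injectivity of the monodromy map; compare \cite{Lu}.

\begin{lemma}\label{inj}
Let $\cF_0\subset\cF$ be compact, and fix $\varepsilon$. There is $\eta>0$ such that no character is uniformizing, with angles in $\cA_\varepsilon$, at two points $t,t'\in\cF_0$ with $0<|t-t'|<\eta$.
\end{lemma}

\begin{proof}
Otherwise there are $t_n\ne t_n'$, both tending to a point $t$, with a common normalized character and common angles $\alpha^{(n)}\to\alpha\in\cA_\varepsilon$. Let $E_n,E_n'$ be the accessory parameters in \eqref{normal}. By Lemma \ref{compact}, we may assume that both sequences of maps converge to maps of positive area. Their Schwarzian derivatives then converge, so both limits are uniformizing at $t$ with angles $\alpha$. By Lemma \ref{props}(a), $E_n$ and $E_n'$ have the same limit $E$.

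The character of \eqref{normal} is holomorphic in $(t,E,\alpha)$. A limit of the directions of $(t_n-t_n',E_n-E_n')$ gives a non-zero tangent vector $(\dot t,\dot E)$ along which the character is constant to first order, with $\alpha$ fixed. The monodromy is irreducible, so we can choose the deformed ratio of solutions to have constant monodromy to first order. Let $\dot f$ be its variation. Then $V=(\dot f/f')\,\partial/\partial x$ is a single-valued holomorphic vector field on $X_t$.

Near $x_i$ the Frobenius solutions have ratio $(x-x_i)^{\alpha_i}h$ or $\log(x-x_i)+h$, with $h$ holomorphic in $x$ and in the parameters. An infinitesimal M\"obius transformation commuting with the local monodromy only rescales the first expression or translates the second. Hence $V$ extends holomorphically to $x_i$, with value $-\dot x_i$. The same holds at infinity in the coordinate $1/x$. So $V$ is a holomorphic vector field on $\PP^1$ vanishing at $0,1,\infty$, and $V=0$. This gives $\dot t=0$ and $\dot f=0$, whence $\dot E=0$, a contradiction.
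\end{proof}

\section{Collision of two singular points}

In this section we study Hodge characters as $t\to0$. The traces $v,w$ may tend to infinity, but only when $u^2$ approaches $4$.

\begin{lemma}\label{bound}
The quantities $u$, $(u^2-4)v$ and $(u^2-4)w$ are bounded by an absolute constant for all characters that are Hodge at some $t\in\cF$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, we may assume that $|t|<1/16$. We may also assume that $u^2\ne4$ and that there is an equivariant map $f$. Join $1/2$ to $2t$ by a radial segment followed by a circular arc of angle less than $\pi/2$. Let $P_+$ and $P_-$ be the values of $f$ at the two ends of this path.

Apply Schwarz's lemma to the domain $\{|x|>1/4\}\setminus\{1\}$, and to the domain $\{|x|<4|t|\}\setminus\{0,t\}$, which is independent of $t$ in the coordinate $x/t$. It shows that $M_3,M_4$ move $P_+$, and $M_1,M_2$ move $P_-$, by a bounded distance. So $H=M_1M_2=(M_3M_4)^{-1}$ moves both points by a bounded distance. For any $M\in\SL_2(\RR)$ and $P\in\HH$ we have
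\begin{equation}\label{disp}
|\tr M|\le2\cosh\tfrac12\dist(P,MP),
\end{equation}
so $u$ is bounded. We claim that
\begin{equation}\label{neck}
e^{\dist(P_+,P_-)}=O\big(1/|u^2-4|\big).
\end{equation}

If $H$ is elliptic, a point at distance $r$ from its centre is moved by a distance $\ell$ with $\sinh(\ell/2)=\sqrt{1-u^2/4}\,\sinh r$. Applying this to both points gives \eqref{neck}.

If $H$ is hyperbolic, put $L=\log(1/|t|)$. The hyperbolic metric of the annulus $|t|<|x|<1$ is
\begin{equation}\label{annulus}
\frac{\pi\,|dx/x|}{L\sin\big(\pi\log(1/|x|)/L\big)} .
\end{equation}
Its core has length $2\pi^2/L$, and our path has length at most $2\log L+O(1)$. Schwarz's lemma gives $u^2-4=O(L^{-2})$ and $e^{\dist(P_+,P_-)}=O(L^2)$. So \eqref{neck} holds again.

Finally, $M_2M_3$ and $M_1M_3$ move $P_-$ by at most $2\dist(P_+,P_-)+O(1)$. The lemma follows from \eqref{disp} and \eqref{neck}.
\end{proof}

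Consider the function
\[
R=(u^2-4)\,\big(\tr[M_1,M_2]-2\big)\,\big(\tr[M_3,M_4]-2\big).
\]
We have $\tr[M_1,M_2]-2=u^2+p_1^2+p_2^2-up_1p_2-4$, and similarly for the last factor. So $R$ is an integer polynomial in $u$ and the $p_i$. By Lemma \ref{bound}, it is uniformly bounded on Hodge characters.

\begin{lemma}\label{cusp}
Fix $\varepsilon$ and $\varrho>0$. If $t\in\cF$ is small enough, then $0<|R(\chi)|<\varrho$ for every $\chi$ that is uniformizing at $t$ with angles in $\cA_\varepsilon$.
\end{lemma}

\begin{proof}
Take any sequence of such characters $\chi_n$ with $t_n\to0$. It suffices to show that, along a subsequence, $R(\chi_n)$ is non-zero and tends to zero. We may assume that the angles converge to some $\alpha\in\cA_\varepsilon$.

\emph{The two limits.} Normalize the maps at $x=1/2$. Along a subsequence they converge, together with $M_3,M_4$, to an equivariant map $f^+$ for $\CC\setminus\{0,1\}$. Normalizing instead at $x=2t_n$, and using the coordinate $x/t_n$ and the matrices $M_1,M_2$, we obtain a second limit $f^-$. By \eqref{annulus}, the region $|t_n|/r<|x|<r$ has area $O(1/\log(1/r))$. As in Lemma \ref{compact}, it follows that
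\begin{equation}\label{sum}
\mathrm{area}(f^+)+\mathrm{area}(f^-)=2\pi\big(2-\textstyle\sum\alpha_i\big)>0 .
\end{equation}

So one of the limits is non-constant. The Schwarzian derivatives converge on that side, and hence the accessory parameters $E_n$ converge to some $E$. Therefore \eqref{normal} converges in both coordinates, to hypergeometric equations in normal form. Their exponent differences are $(\nu,\alpha_3,\alpha_4)$ and $(\alpha_1,\alpha_2,\nu)$, where $(1-\nu^2)/4=\kappa_1+\kappa_2+E$.

If $f^+$ is non-constant, it is a ratio of solutions of the first equation. By \eqref{local} we may then take $\nu\ge0$, and by \eqref{area} its area is $2\pi(1-\nu-\alpha_3-\alpha_4)$. The same applies to $f^-$. So $0\le\nu<1$, and \eqref{sum} leaves three possibilities:
\begin{itemize}
\item both limits are non-constant, $\nu=0$, $\alpha_1+\alpha_2<1$ and $\alpha_3+\alpha_4<1$;
\item $f^-$ is constant, $\alpha_1+\alpha_2=1+\nu$ and $\alpha_3+\alpha_4<1$;
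\item $f^+$ is constant, $\alpha_3+\alpha_4=1+\nu$ and $\alpha_1+\alpha_2<1$.
\end{itemize}

\emph{Smallness.} We have $u_n^2\to4\cos^2\pi\nu$, so in the first case $u_n^2-4\to0$. In the second case the limits of $M_1,M_2$ fix the value of $f^-$, so $\tr[M_1,M_2]\to2$. The third case is symmetric. All three factors of $R$ are bounded, so $R(\chi_n)\to0$.

\emph{Non-vanishing.} Suppose that $u_n^2=4$ infinitely often. Then $\nu=0$. By Lemma \ref{props}(d) and the definition of $\cA_\varepsilon$, one of $\alpha_1+\alpha_2$ and $\alpha_3+\alpha_4$ is at least $1+\varepsilon$. This contradicts the list above.

Suppose that one of the other factors vanishes infinitely often. The two matrices involved then share an eigenvector. They are real and not hyperbolic, so they commute. Hence one of the limiting hypergeometric equations has abelian monodromy. Its exponent differences lie in $[0,1)$, so no local monodromy is scalar. Thus, in a suitable basis of solutions with ratio $F$, the monodromy is either diagonal or unipotent up to sign. Accordingly $dF/F$ or $dF$ is a rational differential with three simple poles and no zeros. No such differential exists on $\PP^1$.
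\end{proof}

\section{Galois conjugates of the monodromy}

Let $\cE$ be the set of pairs $(t,\chi)$ such that $t\in\cF$, the character $\chi$ is integral, all its conjugates are Hodge at $t$, and at least one conjugate is unbounded.

If all conjugates of an integral character are bounded, its simple traces are algebraic integers of a fixed number field with all conjugates in $[-2,2]$. They take finitely many values, so the braid orbit is finite. By Lemma \ref{crit}, $\cE$ therefore contains every irreducible geometric pair with infinite braid orbit.

For $(t,\chi)\in\cE$, all conjugates of the $p_i$ lie in $[-2,2]$. By Kronecker's theorem, $p_i=\lambda_i+\lambda_i^{-1}$ with roots of unity $\lambda_i$.

\subsection{The proportion of unbounded conjugates}

\begin{proposition}\label{gap}
There is an absolute constant $\delta>0$ such that, for every $(t,\chi)\in\cE$, the proportion of unbounded conjugates of $\chi$ is at least $\delta$.
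\end{proposition}

\begin{proof}
Suppose that $(t_n,\chi_n)\in\cE$ have proportions $\delta_n\to0$. By Lemmas \ref{two} and \ref{props}(d), we may assume that $u_n^2\ne4$.

\emph{Step 1: simple closed curves have eigenvalues of small height.} Write $\langle\cdot\rangle$ for the average over Galois conjugates. If $\tau=\lambda+\lambda^{-1}$ is a totally real algebraic integer, the height of $\lambda$ is at most the contribution to $\langle\log|\tau|\rangle$ of the conjugates with $|\tau|>2$. Write $u_n=\mu_n+\mu_n^{-1}$. By Lemma \ref{bound}, the height of $\mu_n$ is $O(\delta_n)$.

Put $\ell_n=-\log|u_n^2-4|$, regarded as a function on the conjugates of $\chi_n$. We claim that the unbounded conjugates contribute $o(1)$ to $\langle\max(\ell_n,0)\rangle$, after passing to a subsequence. This is clear if $\mu_n$ is constant, so assume that the $\mu_n$ are distinct. By (B), for each $K>0$,
\[
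\langle\min(\ell_n,K)\rangle\longrightarrow\int_0^1\min\big(-\log(4\sin^22\pi\vartheta),\,K\big)\,d\vartheta=:-\epsilon_K ,
\]
and $\epsilon_K\to0$ as $K\to\infty$. Also $\langle\ell_n\rangle\le0$, because $u_n^2-4$ is a non-zero algebraic integer. Subtracting gives $\langle\max(\ell_n-K,0)\rangle\le\epsilon_K+o(1)$. The contribution in question is therefore at most $K\delta_n+\epsilon_K+o(1)$, which proves the claim.

A fixed simple trace $\tau$ is a polynomial in the coordinates. By Lemma \ref{bound}, we have $\log|\tau|\le c_\tau(1+\max(\ell_n,0))$ on all conjugates of $\chi_n$, with a constant $c_\tau$. On the bounded conjugates, $|\tau|\le2$. So the heights of the corresponding eigenvalues tend to zero.

\emph{Step 2: a torsion coset.} Write each of the seven coordinates of $\chi_n$ as $\lambda+\lambda^{-1}$. This gives points $P_n\in\Gm^7$ whose heights tend to zero. Let $Y$ be a torsion coset of least dimension containing $P_n$ for infinitely many $n$, and keep only those $n$. By (Z) and minimality, the $P_n$ are Zariski dense in $Y$. So $Y$ maps into $\cX$.

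For a simple trace $\tau$, apply (Z) to the variety
\[
\{(P,\lambda)\in Y\times\Gm:\ \lambda+\lambda^{-1}=\tau(P)\}.
\]
By Step 1, it contains a torsion coset $Y_\tau$ whose projection contains $P_n$ for infinitely many $n$. By minimality, $Y_\tau\to Y$ is surjective. Its fibres are finite.

Fix $n$. Consider the points of $Y$ with the same first four coordinates as $P_n$, and let $Y_0$ be the component of this set through $P_n$. Since those coordinates are roots of unity, $Y_0$ is a torsion coset. If $Y_0$ is a point, then $P_n$ and its preimages in every $Y_\tau$ are torsion points. All conjugates of $\chi_n$ are then bounded, contrary to the definition of $\cE$. So $Y_0$ contains a one-dimensional torsion coset.

\emph{Step 3: reduction to the Cayley case.} Parametrize the unit circle of this coset by a real variable $\vartheta$. On it $A,B,C,D$ are constant. The existence of $Y_\tau$ shows that every simple trace has the form $2\cos(k\vartheta+\varphi)$, with a frequency $k\ge0$. In particular, a non-constant simple trace has no constant Fourier term.

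At least one of $u,v,w$ is non-constant. Equation \eqref{fricke} is monic in each variable, so at least two are, say $v$ and $w$. The simple traces $u$ and $u'=A-vw-u$ add up to $A-vw$. Hence one of them has as its frequency the sum of the frequencies of $v$ and $w$. Applying the involution if necessary, we may assume that this is $u$.

Now $u$ and $v$ have distinct positive frequencies. So $uv$ has two distinct positive frequencies and no constant term. The relation $w+w'=C-uv$ forces both $w$ and $w'$ to be non-constant, and then $C=0$. The pair $u,w$ gives $B=0$ in the same way.

Write $u=2\cos\phi$ and $v=2\cos\psi$, with $\phi,\psi$ increasing affine functions of $\vartheta$. One of $w,w'$ equals $-2\cos(\phi+\psi)$, and we may assume that it is $w$. Then $v$ and $w$ have distinct positive frequencies, so $A=0$. Substitution in \eqref{fricke} gives $D=4$.

Thus $\chi_n$ and all its conjugates are in the Cayley case. By Lemmas \ref{two} and \ref{props}(b), no conjugate is unbounded. This is a contradiction.
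\end{proof}

\subsection{Bounds for the degree and for the $t$-values}

\begin{proposition}\label{three}
There are a constant $\varepsilon$ and a compact set $\cF_0\subset\cF$ such that every $(t,\chi)\in\cE$ has the following properties.
\begin{itemize}
\item[(a)] The degree of $\QQ(\chi)$ over $\QQ(p_1,\dots,p_4)$ is at most $128/\delta$.
\item[(b)] A proportion at least $\delta/2$ of the conjugates of $\chi$ are unbounded and have angles in $\cA_\varepsilon$.
\item[(c)] We have $t\in\cF_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemmas \ref{two} and \ref{props}(a), at most $128$ unbounded conjugates lie over each conjugate of $(p_1,\dots,p_4)$. Apply Proposition \ref{gap}.

(b) Among the conjugates of a root of unity $\zeta\ne1$, the proportion with argument in $(-2\pi\varepsilon,2\pi\varepsilon)$ tends to zero with $\varepsilon$, uniformly in $\zeta$. This follows from equidistribution for large orders, since there are only finitely many $\zeta$ of bounded order. Choose $\varepsilon$ so that this proportion is at most $\delta/162$.

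Let $\sigma(\chi)$ be uniformizing, and let $\beta$ be a sum of some of its angles. Then $e^{2\pi i\beta}=\sigma(\zeta)$, where $\zeta$ is one of the $81$ numbers $\prod\lambda_i^{2e_i}$ with $e_i\in\{0,\pm1\}$. So the unbounded conjugates with angles outside $\cA_\varepsilon$ make up a proportion at most $\delta/2$.

(c) Let $c_0\ge1$ bound $|R|$ on all Hodge characters, and choose $\varrho<1$ with $c_0\varrho^{\delta/2}<1$. If $t$ is small enough, Lemma \ref{cusp} and (b) show that $R(\chi)$ is a non-zero algebraic integer whose norm has modulus less than $1$. This is impossible, so $|t|$ is bounded below.
\end{proof}

\subsection{Construction of the families}\label{construct}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon$ and $\cF_0$ from Proposition \ref{three}, and $\eta$ from Lemma \ref{inj}. Cover $\cF_0$ by finitely many closed subsets of diameter less than $\eta$. For pairs in $\cE$, the degree of $\chi$ over the maximal cyclotomic field $\Qc$ is bounded. So it suffices to treat the set $\cE_1\subset\cE$ of pairs for which $t$ lies in one subset $\cF_1$ of the cover and this degree has a fixed value $e$. The set $\cE_1$ is stable under Galois conjugation of $\chi$.

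\emph{Step 1: encoding by roots of unity.} For $(t,\chi)\in\cE_1$, form the product
\begin{equation}\label{norm}
\prod\,(T_0+u'T_1+v'T_2+w'T_3)
\end{equation}
over the $e$ conjugates $(u',v',w')$ of $(u,v,w)$ over $\Qc$. Its coefficients are cyclotomic integers. By Lemma \ref{compact}, their conjugates are uniformly bounded. By (L), each coefficient is a sum of boundedly many roots of unity. Adding vanishing sums of two or three roots of unity, we can make the number of terms a fixed one.

We obtain a polynomial $\Phi(s;T)$ with integer coefficients, depending on $s\in\Gm^n$, which is homogeneous of degree $e$ in $T$ and monic in $T_0$. Each pair in $\cE_1$ is \emph{encoded} by a torsion point $s$, in the sense that the first four coordinates of $s$ are local eigenvalues $\lambda_i$ and $\Phi(s;T)$ equals \eqref{norm}.

The set $S$ of all encoding points is Galois stable. By (Z), each $\QQ$-irreducible component $Y$ of its Zariski closure is the union of the conjugates of a torsion coset. Fix such a component. Then $S\cap Y$ is Zariski dense in $Y$.

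Consider the condition that $\Phi(s;T)$ is a product \eqref{norm} over $e$ points of $\cX$ whose local traces are those given by $s$. It is Zariski closed, because multiplication of linear forms monic in $T_0$ is a finite morphism. So it holds on all of $Y$. Let $Z(s)$ be the resulting multiset of $e$ characters. It depends continuously on $s\in Y$.

\emph{Step 2: the value of $t$ is constant.} Choose points $s_k\in S\cap Y$ as in (W). They encode pairs whose $t$-values may be assumed to converge to some $t_Y\in\cF_1$. For each conjugate of $s_k$, the multiset $Z$ consists of conjugates of the encoded character. By (W) and Lemma \ref{compact},
\begin{equation}\label{hodge}
\text{all members of $Z(s)$ are Hodge at $t_Y$, for every $s\in Y_c$.}
\end{equation}

Now let $(t,\chi)\in\cE_1$ be any pair encoded by a point of $Y$. By Proposition \ref{three}(b), some conjugate of $\chi$ is unbounded with angles in $\cA_\varepsilon$. It is Hodge at $t$, and by \eqref{hodge} also at $t_Y$. Lemmas \ref{two}, \ref{props}(c) and \ref{inj} give $t=t_Y$.

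\emph{Step 3: the only parameters are the exponents.} The components of $Y$ are cosets of a single subtorus. Let $G_0$ be the identity component of the kernel of its projection to the first four coordinates. We claim that
\begin{equation}\label{invariant}
\Phi(sg;T)=\Phi(s;T)\qquad\text{for }s\in Y,\ g\in G_0 .
\end{equation}
By density we may assume that $s\in S$. After a Galois conjugation, we may assume that $Z(s)$ contains an unbounded character $\chi$.

Among the characters that are Hodge at $t_Y$ and have the same local traces, $\chi$ is isolated: the bounded ones form a closed set, and the others are finite in number. By \eqref{hodge}, as $g$ runs through the connected group $(G_0)_c$, the multiset $Z(sg)$ moves continuously among these characters. Hence it always contains $\chi$.

If $g$ is a torsion point, $Z(sg)$ is stable under conjugation over $\Qc$. It then contains all $e$ conjugates of $\chi$, and so equals $Z(s)$. Torsion points are Zariski dense in $G_0$, which proves \eqref{invariant}.

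\emph{Step 4: conclusion.} By \eqref{invariant}, $Z(s)$ depends only on the image of $s$ in $Y/G_0$. On each component, the projection $Y/G_0\to\Gm^4$ is a translate of an isogeny onto a subtorus. The variety of pairs $(s,\chi)$ with $s\in Y/G_0$ and $\chi\in Z(s)$ is finite over $Y/G_0$, and therefore over the space $\CC^4$ of local traces. So
\[
Z_Y=\bigcup_{s\in Y}Z(s)
\]
is a closed subvariety of $\cX$, defined over $\QQ$ and finite over $\CC^4$.

A point of $Z_Y$ with all $p_i\in[-2,2]$ lies in $Z(s)$ for some $s\in Y_c$. It is therefore Hodge at $t_Y$. If its local eigenvalues are roots of unity, $s$ can be taken to be a torsion point. Then the character is integral, because $\Phi$ is monic, and all its conjugates are Hodge at $t_Y$ by \eqref{hodge}. If it is also irreducible, it is geometric by Lemma \ref{crit}.

Take for the $Z_k$ the parts of the varieties $Z_Y$ that come from the individual cosets in $Y$, and put $t_k=t_Y$. These pairs cover $\cE$ and satisfy (i)--(iii).

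Finally, each $t_k$ occurs in $\cE$. Suppose that it were transcendental. The family of varieties realizing the character spreads out over a $\overline\QQ$-variety on which $t$ is non-constant. The same local system would then be geometric on $X_t$ for infinitely many $t$. Having an unbounded conjugate does not depend on the choice of loops or on the order of the punctures. So $\cE$ would have infinitely many $t$-values, contrary to Step 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $T$ consist of the $t_k$ and their images under permutations of the singular points. Parts (a) and (c) follow from Theorem \ref{main} and \cite{LT}, since the fibres of a finite morphism have bounded size. Part (d) follows from Proposition \ref{three}(a) for pairs in $\cE$, and from Kronecker's theorem for the others.

For (b), it remains to see that $q$ is determined by $t$, the exponents and the character. Put two such equations in normal form. Choose bases of solutions $(y_1,y_2)$ and $(z_1,z_2)$ with the same monodromy matrices. Then $y_1z_2-y_2z_1$ is single-valued. No local monodromy is scalar, since the braid orbit is infinite. Local Frobenius bases therefore show that this function vanishes at $0,t,1$ and is $O(x)$ at infinity. So it is zero, the ratios of solutions agree, and the equations coincide.
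\end{proof}

\section{Lam\'e equations}

In this section we prove Theorem \ref{lame} by following a parametric family to the two ends of its range of angles. Put $p=p_4$. Equation \eqref{fricke} becomes
\begin{equation}\label{markov}
u^2+v^2+w^2+uvw=4-p^2 .
\end{equation}
At a real point with $|u|\le2$ we have $v^2+w^2+uvw\ge0$, and hence
\begin{equation}\label{small}
u^2\le4-p^2 .
\end{equation}
In particular, $|u|\ne2$ at real points with $p\ne0$.

Let $(t,\chi)$ be as in the theorem. Some conjugate of $\chi$ is not unitary, since otherwise integrality would make the monodromy group finite. For this conjugate $\alpha_1=\alpha_2=\alpha_3=1/2$, so $m=0$, $\alpha_4<1/2$ and $p\ne0$. The matrices $M_1,M_2,M_3$ are half-turns about points $P_1,P_2,P_3\in\HH$, and
\begin{equation}\label{sides}
u^2-4=4\sinh^2\dist(P_1,P_2),
\end{equation}
with similar formulas for $v$ and $w$. Hence $|u|>2$, and $(t,\chi)\in\cE$.

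If $j(t)=1728$ or $j(t)=0$, an affine map of order $2$ or $3$ permutes $0,t,1$. By Lemma \ref{props}(a), it preserves the cone metric. The metric descends to the quotient sphere, where it has three cone points. So the projective monodromy of this conjugate is a hypergeometric pull-back as stated, and the same follows for $\chi$ by Galois conjugation.

It remains to show that a variety $Z_Y$ from \S\ref{construct} can contain infinitely many of our characters only if $j(t_Y)\in\{0,1728\}$. Suppose that it contains infinitely many, and put $t=t_Y$. Let $\Gamma$ be the union of the one-dimensional components of $Z_Y\cap\{p_1=p_2=p_3=0\}$. This curve is defined over $\QQ$ and is finite over the $p$-line. By the above, it contains a uniformizing point with $|u|>2$ and $p\ne0$.

Starting at this point, lift the interval $(0,2]$ or $[-2,0)$ of the $p$-line to a path in $\Gamma$. By Step 4 of \S\ref{construct}, the path consists of characters that are Hodge at $t$. By continuity, $|u|>2$ along it. These characters are therefore uniformizing, with angles $(\frac12,\frac12,\frac12,\alpha)$ for all $\alpha\in[0,\frac12)$.

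\subsection{The cusp}

At $\alpha=0$ the character is integral, and all its conjugates are Hodge at $t$. They have $p^2=4$ and $u\ne0$, so they are unbounded by \eqref{small}. By Lemma \ref{props}(a), they differ only by sign changes. Thus the square of every trace is a rational integer.

Let $\CC/\Lambda$ be the elliptic curve $y^2=x(x-t)(x-1)$. By Takeuchi's criterion \cite{Ta}, a non-cocompact Fuchsian lattice whose squared traces are integers is arithmetic. So the once-punctured curve $\CC/\Lambda$ is arithmetic. There are exactly four such curves \cite{Si}, and
\begin{equation}\label{four}
j(t)\in\big\{0,\ 1728,\ 2^273^3/3^4,\ 2^{14}31^3/5^3\big\}.
\end{equation}

\subsection{The flat limit}

Now let $\alpha\to1/2$. On $\CC/\Lambda$ the metric is $e^{2\phi}|dz|^2$, with area $a=4\pi(\frac12-\alpha)\to0$. As distributions,
\[
\Delta\phi=e^{2\phi}-a\,\delta_0 ,
\]
where $\delta_0$ is the Dirac mass at the origin. Both terms on the right have mass $a$. By Schwarz's lemma, $e^{2\phi}$ is locally uniformly bounded away from the origin. Let $\bar\phi$ be the mean of $\phi$. Convolution with the Green function shows that $\phi-\bar\phi\to0$ locally uniformly away from the origin. Also $e^{\bar\phi}\to0$ by Jensen's inequality.

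Normalize the developing map in the disc model by $f(z_0)=0$ and $f'(z_0)>0$. Since $e^\phi=2|f'|/(1-|f|^2)$, the maps $2e^{-\bar\phi}f$ converge locally uniformly to $z-z_0$. The points $P_1,P_2,P_3$ are the values of $f$ at fixed points above three half-periods $z_1,z_2,z_3$. These are distinct modulo $\Lambda$, and therefore not collinear. By \eqref{sides},
\[
(u^2-4):(v^2-4):(w^2-4)\ \longrightarrow\ |z_1-z_2|^2:|z_2-z_3|^2:|z_1-z_3|^2 .
\]

The ratios on the left are rational functions on $\Gamma$ defined over $\QQ$. Their limits are values at an algebraic point of the normalization of $\Gamma$, lying above $p=0$. So the limits are algebraic. Hence the triangle $z_1z_2z_3$ has algebraic shape, and the period ratio of $\Lambda$ is algebraic.

The number $j(t)$ is algebraic too. By Schneider's theorem \cite{Sc}, a lattice with algebraic period ratio and algebraic $j$-invariant has complex multiplication. So $j(t)$ is an algebraic integer. By \eqref{four}, it equals $0$ or $1728$. This proves Theorem \ref{lame}.\qed

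\appendix
\section{Appendix: The criterion for geometric origin}

We recall the proof of Lemma \ref{crit}; compare \cite{CS}.

Suppose that the local system is a summand of $R^i\pi_*\CC$ over a Zariski open set. Its eigenvalues are algebraic integers, and its Galois conjugates are summands as well. By Deligne \cite[1.13]{De87}, every irreducible summand underlies a polarized complex variation of Hodge structure. In rank two, such a variation is either unitary, or has signature $(1,1)$ and an equivariant holomorphic period map to the disc. The period map is bounded, so it extends over the omitted points of $X_t$.

Conversely, let $\chi$ be irreducible and integral, with all conjugates Hodge at $t$. Its trace field $F$ is totally real, and the monodromy lies in an order of a quaternion algebra over $F$. Choose a totally imaginary quadratic extension $K/F$ that splits this algebra. The monodromy then preserves a lattice in $K^2$ and a non-degenerate skew-Hermitian form $\psi$.

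Choose an embedding of $K$ above each real place of $F$. At a unitary place, the form $i\psi$ is definite. We give the whole space type $(1,0)$ or $(0,1)$, according to its sign. At any other place, $f$ defines a holomorphically varying line on which $i\psi$ has constant sign. Multiplying $\psi$ beforehand by an element of $F$ with suitable signs, we make it positive on each of these lines. We give the line type $(1,0)$ and its orthogonal complement type $(0,1)$. At the complex conjugate embeddings we use the conjugate structures.

The result is an integral variation of Hodge structure of weight one, polarized by a multiple of $\tr_{K/\QQ}\psi$. It comes from an abelian scheme over $X_t$ \cite[4.4.3]{De71}, and our local system is a summand of its first cohomology.

\end{document}
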